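\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Consistent coexistence of synchronization types in weighted networks of chaotic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that phase, generalized, lag and complete synchronization can coexist in one network, in a pattern that is the same for almost every initial condition. The result holds on arbitrary graphs with scale-separated weights, for a class of phase-coherent hyperbolic chaotic oscillators. We also find all possible patterns: a labelling of the edges by synchronization types can occur if and only if the weakest type on each cycle appears at least twice. Every such labelling occurs consistently on an open set of parameters. Random weights with logarithmic spread $\zeta$ are consistent with probability $1-O(1/\zeta)$, whereas equal weights can be inconsistent. The patterns of these random networks reveal bottleneck weights rather than individual edges.
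\end{abstract}
\maketitle

\section{Introduction}

Two coupled chaotic oscillators can agree to different degrees. Their phases may lock while their amplitudes stay unrelated, or one state may become a function, a delayed copy or an exact copy of the other~\cite{PRK,RPK,Rulkov}. In a network, different pairs may stop at different points of this scale. Malagarriga, Villa, Garcia-Ojalvo and Pons observed such coexistence in simulations of weighted R\"ossler networks~\cite{MVGP}. They called a network \emph{consistent} when its pattern does not depend on the initial condition. They found numerically that heterogeneity favors consistency, and proposed that consistency makes the structure of a network recoverable from its dynamics.

Analytical work has mostly treated one type of synchronization at a time. Strong diffusive coupling gives exact or approximate complete synchronization~\cite{Hale,Panteley,Jardon}, with deviations that can be computed to first order in the mismatch~\cite{Sun}. The order in which clusters of identical units appear can be predicted from an approximate linear stability analysis~\cite{Bayani}. Rigorous results exist for the phase locking of a periodically driven chaotic oscillator~\cite{Josic}, for the local stability of Kuramoto clusters~\cite{Menara}, and for hubs in networks of expanding maps~\cite{PvST}. Independence of the initial condition is a separate difficulty, because cycles support twisted states~\cite{Wiley} and weights can create unsynchronized stable states~\cite{Wu}. Recent theorems for Stuart--Landau oscillators on general graphs accordingly restrict the initial data~\cite{Chen}. Closest to our method is the approximate strong-disorder renormalization of a chain of phase oscillators~\cite{Kogan}. We know of no proof that the four types coexist consistently in any chaotic network.

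Here we give such a proof, on every connected graph with at least six nodes, and we classify the patterns that can occur. For each pair of nodes we establish both the relations that hold and those that fail. We then quantify how heterogeneous weights produce consistency, and determine what the resulting patterns reveal about the graph. The oscillators we treat are uniformly hyperbolic, so the R\"ossler system itself is not covered.

\section{Coexistence of synchronization types}

Take an undirected graph with $N$ nodes and edge set $E$. Each node has a state $x=(z,u)\in\mathbb C\times\mathbb R^{n-2}$ and a phase $\phi=\arg z$, followed continuously in time. For two nodes $i,j$ and a number $b\ge2$, which we call the budget, we use four tests.
\begin{itemize}
\item Phase synchronization (PS) holds if $\phi_j-\phi_i$ is defined and bounded for large $t$.
\item Generalized synchronization (GS) is measured by
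$\mathcal E^{\rm GS}_{ij}=\inf_H\limsup_{t\to\infty}|x_j(t)-H(x_i(t))|$, where $H$ ranges over maps with Lipschitz constant at most $b$.
\item Lag synchronization (LS) is measured by
$\mathcal E^{\rm LS}_{ij}=\inf_{|\tau|\le b}\limsup_{t\to\infty}|x_j(t)-x_i(t+\tau)|$.
\item Complete synchronization (CS) is measured by
$\mathcal E^{\rm CS}_{ij}=\limsup_{t\to\infty}|x_j(t)-x_i(t)|$.
\end{itemize}
Some bound on $H$ is needed, since otherwise any trajectory without self-intersections would determine every other one.

These errors do not in general vanish for nonidentical nodes that receive input from a network. We therefore compare them with a resolution $\theta>0$, and require a clear margin. Fix $B\ge2^N$. A pair \emph{passes} one of the last three tests if its errors with budget $2$ are at most $\theta/B$ in both directions. It \emph{fails} if its errors with budget $B$ are at least $\theta$ in both directions.

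The tests are applied in the order listed, until one is not passed. If that test is failed, the \emph{type} of the pair is the preceding one, or no synchronization (NS) if there is none. If it is neither passed nor failed, the type is undefined. A pair that passes all tests has type CS. The types are thus ordered,
\[
{\rm NS}<{\rm PS}<{\rm GS}<{\rm LS}<{\rm CS}.
\]
The \emph{pattern} of an orbit is the list of the types of all pairs. A network is \emph{consistent} if Lebesgue-almost every initial condition gives the same, fully defined, pattern.

One restriction on patterns holds whatever the dynamics.

\begin{proposition}[Cycle rule]\label{cycle}
On every cycle whose edges have defined types, the weakest type appears at least twice.
\end{proposition}

\begin{proof}
Otherwise one edge fails a test that all other edges of the cycle pass. Compose the relations along those edges, of which there are at most $N-1$. Bounded phase differences add to a bounded one. Lags add to at most $2(N-1)\le B$, and Lipschitz constants multiply to at most $2^{N-1}\le B$. In each of the last three tests the total error is at most $2^{N-1}\theta/B<\theta$. So the remaining edge does not fail.
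\end{proof}

We study the diffusively coupled network
\begin{equation}\label{net}
\dot x_i=(1+\nu_i)f(x_i)+\gamma_i x_i+h_i(x_i)+\sum_j w_{ij}(x_j-x_i),
\end{equation}
where $w_{ij}=w_{ji}$ is positive on edges and zero elsewhere. Here $\nu_i$ is a frequency mismatch and $\gamma_i$ a gain mismatch. The term $h_i$ is any further small smooth perturbation, which may modulate the phase velocity chaotically. The smooth field $f$, with flow $S^t$, satisfies three hypotheses.
\begin{itemize}
\item[(H1)] It is dissipative: $x\cdot f(x)\le C_0-c_0|x|^2$, with $c_0>0$.
\item[(H2)] Its chain recurrent set is hyperbolic, and hence a finite union of basic sets~\cite{FH}. Exactly one of them, $\Lambda$, is an attractor. It is chaotic, that is, it has an unstable direction.
\item[(H3)] It is phase coherent: near $\Lambda$ we have $z\ne0$ and $\dot z=({\rm i}+\mu(x))z$, with $\mu$ real.
\end{itemize}
The amplitude $|z|$ may vary chaotically by any factor. We write $\rho=\max_\Lambda|z|/\min_\Lambda|z|$.

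Such oscillators exist for $n=4$. Take an orientation-preserving Plykin diffeomorphism of the sphere, whose recurrent set consists of a hyperbolic attractor and sources~\cite{Plykin}. Move one source to infinity and make the map equal to $u\mapsto e^{-2\pi}u$ for large $|u|$. Compactly supported diffeomorphisms of the plane are isotopic to the identity with compact support~\cite{Smale}. The map is therefore the period map of a $2\pi$-periodic field $Y(u,t)$ that equals $-u$ for large $|u|$. Let $\psi(|z|)$ be a cutoff, equal to $0$ near $z=0$ and to $1$ for $|z|\ge1/2$, and set
\begin{equation}\label{example}
\dot z=({\rm i}+1-|z|^2)z,\qquad \dot u=\psi\,Y(u,\arg z)-(1-\psi)u .
\end{equation}
The chain recurrent set consists of a saddle at the origin, unstable closed orbits, and the suspended Plykin attractor. Thus (H1)--(H3) hold, with $\rho=1$. By $\Omega$-stability they persist when a small compactly supported real function is added to $\mu$, which lets the chaos act on $|z|$ too.

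This leads to our main question: \emph{which patterns allowed by the cycle rule can be made independent of the initial condition, and by which weights?}

\section{Consistency of synchronization patterns}

We start with a motif that is not consistent. Place six groups of $k$ oscillators~\eqref{example} on a ring, and join each node with weight $w_1$ to all nodes of the two adjacent groups. Join a hub, labelled $0$, with weight $w_2$ to two nodes $a,a'$ in opposite groups. Let $\nu_0=\delta$, and let all other mismatches vanish.

\begin{proposition}\label{motif}
Suppose that $P=kw_1/w_2\ge50$ and $8/P\le\delta/w_2\le1$. Multiply $w_1,w_2,\delta$ by a sufficiently small common factor. Then the hub is phase synchronized with the ring for one nonempty open set of initial conditions, and not for another.
\end{proposition}

\begin{proof}
The equations for the $z_i$ do not involve the $u_i$. With the ratios of the parameters fixed, a band $|z_i|=1+O(w_2)$ is forward invariant. In it,
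\[
\dot\phi_i=1+\nu_i+\sum_jw_{ij}\sin(\phi_j-\phi_i)+O(w_2^2).
\]
On the ring write $\phi_i=\Psi+\ell n_i\pi/3+\chi_i$, where $\sum\chi_i=0$ and $n_i$ is the group number, with $n_a=0$. The value $\ell=0$ describes the in-phase state and $\ell=1$ the twisted state.

The ring forces vanish at $\chi=0$. While $\|\chi\|\le0.1$, the cosine of the phase difference on each ring edge exceeds $1/3$. The Laplacian of the unweighted ring has spectral gap $k$. Hence
\[
\tfrac{d}{dt}\|\chi\|\le-\tfrac13kw_1\|\chi\|+\sqrt2\,w_2+O(w_2^2),
\]
and the ball $\|\chi\|<4.5/P$ is forward invariant. The difference $\Delta=\phi_0-\Psi$ obeys
\[
\dot\Delta=\delta-\Big(1+\frac1{6k}\Big)w_2\big[\sin(\Delta-\chi_a)+\sin(\Delta-\ell\pi-\chi_{a'})\big]+O(w_2^2).
\]
For $\ell=0$ the right side points inward at $\Delta=\pm\pi/2$, so $\Delta$ is trapped. For $\ell=1$ the bracket has modulus at most $|\chi_a-\chi_{a'}|\le6.4/P$. Then $\dot\Delta\ge w_2/(2P)+O(w_2^2)>0$, and $\Delta$ drifts.
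\end{proof}

For $k\ge50$ we may take $w_1=w_2$. This network has equal weights and no triangles, and it is inconsistent. The cause is a cancellation between equal links. We now show that spreading the weights removes every such cancellation.

Let $0<\delta\le\varepsilon$ and $W\ge1/\varepsilon$. Call an edge
\[
\text{strong if } w\ge W,\qquad \text{moderate if } \delta/\varepsilon\le w\le\varepsilon,\qquad \text{weak if } w\le\varepsilon\delta .
\]
A \emph{core} is a connected component of the graph of strong edges, and a \emph{domain} is a component of the graph of strong and moderate edges. Single nodes count as components. A bar denotes an average over nodes. We put $m=\max_i\max(|\nu_i|,|\gamma_i|)$ and assign to each domain $D$ the frequency interval
\begin{equation}\label{interval}
I_D=\Gamma^{-1}\bar\nu_D+(1-\Gamma^{-1})\Big[\min_{A\subset D}\bar\nu_A,\ \max_{A\subset D}\bar\nu_A\Big],\qquad \Gamma=\rho^{3^N},
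\end{equation}
where $A$ ranges over cores. For $\rho=1$ this is the single point $\bar\nu_D$.

Fix $g>0$. The network is \emph{$\varepsilon$-separated} if the following hold.
\begin{itemize}
\item[(S1)] Every edge is strong, moderate or weak. Any two moderate weights differ by a factor of at least $1/\varepsilon$.
\item[(S2)] We have $m\le\min(\varepsilon,\delta W)$, $|\bar\nu_A|\le\delta$ for every core, and $|h_i|,|Dh_i|\le\varepsilon\delta$.
\item[(S3)] The intervals of different domains are at least $g\delta$ apart.
\end{itemize}
The graph is arbitrary, and no symmetry or balance of inputs is assumed.

Let $L_A$ be the Laplacian of the weighted subgraph induced on a core $A$, and $L_A^+$ its pseudoinverse. For $i,j\in A$ define
\begin{equation}\label{tausigma}
\tau_i=(L_A^+\nu)_i,\quad \sigma_i=(L_A^+\gamma)_i,\quad \tau_{ij}=\tau_j-\tau_i,\quad\sigma_{ij}=\sigma_j-\sigma_i .
\end{equation}
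Let $w_*\le\varepsilon$ be the largest of $\varepsilon\delta$ and the weights between different cores, and put
\[
\kappa=(m/W+m^2+w_*)/W .
\]

\begin{theorem}\label{main}
There are $\varepsilon_0,d,C>0$, depending only on $f,N,B,g$, with the following property. For every $\varepsilon$-separated network with $\varepsilon\le\varepsilon_0$, almost every initial condition in $\mathbb R^{nN}$, and every budget in $[2,B]$:
\begin{itemize}
\item[(a)] Two nodes are phase synchronized if and only if they lie in the same domain.
\item[(b)] For nodes in different cores, all three errors are at least $d$.
\item[(c)] For nodes in the same core, $\mathcal E^{\rm GS}_{ij}\le C\kappa$ and
\begin{align*}
C^{-1}|\sigma_{ij}|-C\kappa&\le\mathcal E^{\rm LS}_{ij}\le C(|\sigma_{ij}|+\kappa),\\
C^{-1}(|\tau_{ij}|+|\sigma_{ij}|)-C\kappa&\le\mathcal E^{\rm CS}_{ij}\le C(|\tau_{ij}|+|\sigma_{ij}|+\kappa).
\end{align*}
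\end{itemize}
\end{theorem}

None of these bounds involves the initial condition. For a large constant $C'$, the network is therefore consistent at every resolution $\theta\in[C'\kappa,d]$ such that none of the numbers $|\sigma_{ij}|$ and $|\tau_{ij}|+|\sigma_{ij}|$ lies between $\theta/C'$ and $C'\theta$.

The ratio condition in (S1) cannot be dropped. The motif above, with $k=1$, $w_2=\varepsilon^2w_1$, $\delta=\varepsilon^3w_1$ and $w_1$ small, satisfies all the other conditions.

\begin{proof}
Constants $c,C$ depend only on $f,N,B,g$. For a function of time, $O(X)$ means that the upper limit of its modulus as $t\to\infty$ is at most $CX$. By (H1), $\max_i|x_i|$ decreases whenever it exceeds a fixed radius, because the coupling points inward at the outermost node. All orbits thus enter a fixed product of balls and stay there.

\medskip\emph{Step 1: collapse of the cores.}
This is the usual strong-coupling estimate~\cite{Hale,Panteley,Sun}. Let $y_A$ be the mean state of a core $A$, let $\xi_i=x_i-y_A$ for $i\in A$, and let $s=\limsup\max_i|\xi_i|$. Then
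\[
\dot\xi_i=-(L_A\xi)_i+(\nu_i-\bar\nu_A)f(y_A)+(\gamma_i-\bar\gamma_A)y_A+O(s+w_*).
\]
On vectors of zero sum we have $L_A\ge W/N^2$. Hence $s\le C(m+s+w_*)/W$. Since internal couplings cancel in the mean, we obtain
\begin{equation}\label{collapse}
s\le C(m+w_*)/W,\qquad \dot y_A=f(y_A)+O(m+w_*).
\end{equation}
The function $\tau_if(y_A)+\sigma_iy_A$ has derivative $O(m/W)$. Subtracting it from $\xi_i$ and using the spectral gap again gives
\begin{equation}\label{expansion}
x_i=y_A+\tau_if(y_A)+\sigma_iy_A+O(\kappa).
\end{equation}

\medskip\emph{Step 2: limit sets of typical orbits.}
Write $W^u(y)$ for the strong unstable disk of $S^t$ at $y$, with a small fixed radius $r_0$. We claim that, for any $\eta>0$ and small enough $\varepsilon$, almost every orbit has two properties.
\begin{itemize}
\item Every node eventually stays within $\eta$ of $\Lambda$.
\item There are points $y_A^*\in\Lambda$ such that every state with $\xi=0$ and $y_A\in W^u(y_A^*)$ for all $A$ lies within $\eta$ of the $\omega$-limit set.
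\end{itemize}
The second property says that different cores can be varied independently within the limit set.

There are finitely many partitions into cores, so we fix one. Let $\Theta$ be the time-$T$ map of the network in the coordinates $(y,\xi)$. The equation for $\xi$ and its variational equation are damped at a rate of at least $cW$. By Gronwall's inequality, as $\varepsilon\to0$ the map $\Theta$ converges in $C^1$, uniformly on the absorbing set, to
\[
\Theta_0(y,\xi)=\big((S^Ty_A)_A,\,0\big).
\]
Choose a basic set $\Lambda_A$ for each core, and put $\Pi=\prod_A\Lambda_A\times\{0\}$. By (H2) every basic set has unstable directions. Let $E^u$ be their direct sum over the cores.

For large $T$, the derivative $D\Theta_0$ expands $E^u$ by a large factor. On the stable, flow and $\xi$ directions it is bounded independently of $T$. So, on a fixed neighborhood of $\Pi$ and for all small $\varepsilon$, the map $\Theta$ strictly preserves a narrow cone field around $E^u$ and expands it by at least $2$. Call a \emph{disk} a Lipschitz graph of fixed small slope over a ball of fixed small radius in $E^u$. The slope and radius depend only on the cone field, and the disks form a compact family. Let $U$ be a smaller fixed neighborhood of $\Pi$.

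For a fixed network, almost every orbit of $\Theta$ whose limit set lies in $U$ has a disk in its limit set. We recall the argument, which is that of Refs.~\cite{BR,AP}. Let $Q\subset U$ be a finite union of closed dyadic cubes that contains no disk. By compactness, every disk has a definite fraction of its volume outside $Q$. Let $Z$ be the set of points whose forward orbits stay in $Q$, and suppose that $Z$ has positive measure. By Fubini's theorem, some flat piece $M_0$ of dimension $\dim E^u$, tangent to the cones, has in its interior a compact set $Z'\subset Z$ of positive volume in $M_0$.

For large $k$, the image $\Theta^k(M_0)$ contains a disk around each point of $\Theta^k(Z')$. Choose a maximal disjoint family of these disks. After enlargement by a fixed factor, they cover $\Theta^k(Z')$. On the preimage of each enlarged disk, the Jacobian of $\Theta^k|_{M_0}$ varies by a factor bounded independently of $k$. This is the bounded distortion property of $C^2$ maps along uniformly expanded, dominating cones~\cite[Sec.~2]{ABV}.

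The parts of the chosen disks outside $Q$ thus pull back to a set whose volume is at least a fixed multiple of that of $Z'$. That set is disjoint from $Z'$ and lies within $C2^{-k}$ of it, so its volume tends to zero. This is a contradiction, and $Z$ is null. There are countably many $Q$, and preimages of null sets are null. A limit set in $U$ that contains no disk lies in the interior of some such $Q$. This proves the assertion. We call an orbit \emph{typical} if it is not exceptional for any of the finitely many sets $\Pi$.

Suppose that the claim fails for a sequence of typical orbits with $\varepsilon\to0$. Their limit sets are invariant and chain transitive for $\Theta$. A subsequence converges in the Hausdorff metric to a set $\mathcal K$ that is invariant and chain transitive for $\Theta_0$. Hence $\mathcal K$ lies in one $\Pi$. The limit sets then eventually lie in the corresponding $U$ and contain disks, so $\mathcal K$ contains a disk.

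By the graph transform, the forward images of this disk under $\Theta_0$ accumulate on a product $\prod_AW^u(y_A^*)\times\{0\}\subset\mathcal K$. In particular $W^u(y_A^*)\subset\Lambda_A$. A basic set that contains a local unstable manifold is an attractor~\cite[Sec.~5]{BR}, so every $\Lambda_A$ equals $\Lambda$. Both properties therefore hold far along the subsequence, which is a contradiction. The claim follows.

\medskip\emph{Step 3: the errors.}
Let $i$ and $j$ lie in different cores. By Step 2, the limit set contains two states whose values of $x_i$ differ by at most $2\eta$, while their values of $x_j$ differ by at least $r_0-2\eta$. No $B$-Lipschitz map can fit both with error below $r_0/2-C\eta$. For $|\tau|\le B$, Eq.~\eqref{collapse} gives $x_i(t+\tau)=S^\tau(x_i(t))+O(\varepsilon)$. Since $S^\tau$ is uniformly Lipschitz near $\Lambda$, the same argument applies to lags. This proves (b), with $d=r_0/3$.

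Now let $i,j\in A$. By (H3), the $z$ component of $\alpha f(y)+\beta y$ is $(\alpha({\rm i}+\mu)+\beta)z$. So, near $\Lambda$ and for real $\alpha,\beta$,
\begin{equation}\label{indep}
c(|\alpha|+|\beta|)\le|\alpha f(y)+\beta y|\le C(|\alpha|+|\beta|).
\end{equation}
Together with Eq.~\eqref{expansion}, this gives the bounds for CS. For GS take $H(x)=x+\tau_{ij}f(x)+\sigma_{ij}x$, with $f$ cut off outside the absorbing ball. Its Lipschitz constant is below $2$, and its error is $O(\kappa+sm/W)=O(\kappa)$.

For LS, first let $|\tau|\le C_1m/W$, where $C_1$ is a large constant. Equations~\eqref{collapse} and~\eqref{expansion} give
\[
x_j(t)-x_i(t+\tau)=(\tau_{ij}-\tau)f(y_A)+\sigma_{ij}y_A+O(\kappa).
\]
The choice $\tau=\tau_{ij}$ yields the upper bound, and Eq.~\eqref{indep} yields the lower bound for these lags.

For the remaining lags we use $\limsup|y_A(t+\tau)-y_A(t)|\ge c|\tau|$. When $|\tau|\le1$, this holds because the phase of $y_A$ turns at a rate close to $1$. When $1\le|\tau|\le B$, it follows from Step 2 and compactness, because $S^\tau$ cannot fix a strong unstable disk pointwise. Since $\xi=O(m/W+\kappa)$, these lags have error at least $|\sigma_{ij}|-C\kappa$ once $C_1$ is large. This proves (c).

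\medskip\emph{Step 4: phase equations for the cores.}
Write the $z$ component of $y_A$ as $R_Ae^{{\rm i}\Phi_A}$. For $i\in A$ put $z_i=(r_i+{\rm i}v_i)e^{{\rm i}\Phi_A}$, so that $\sum_{i\in A}v_i=0$ and $r_i=R_A+O(s)$. Let $V=\limsup\max_i|v_i|$.

List the moderate edges between different cores as $e_1,\dots,e_M$, with weights $w_1>\dots>w_M$, and set $w_{M+1}=\delta$. By (S1), $w_{l+1}\le\varepsilon w_l$. If $e_l$ joins $A$ and $A'$, define its asymptotic current by
\[
J_l=\limsup_{t\to\infty}w_l|\sin(\Phi_{A'}-\Phi_A)|,
\]
and let $J=\max_lJ_l$, with $J=0$ if $M=0$.

Put $b_i=(1+\nu_i)\mu(x_i)+\gamma_i$. The imaginary part of the equation for $z_ie^{-{\rm i}\Phi_A}$ is
\begin{equation}\label{veq}
\dot v_i+r_i\dot\Phi_A=(1+\nu_i)r_i+b_iv_i-(L_Av)_i+\sum_j w_{ij}r_j\sin(\Phi_{A(j)}-\Phi_A)+O(\varepsilon V+\varepsilon\delta).
\end{equation}
The sum runs over the moderate edges leaving $A$, and $A(j)$ is the core of $j$.

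Average Eq.~\eqref{veq} over $A$. The mean of $b_iv_i$ is $O(\varepsilon V)$, because $b_i-\mu(y_A)=O(\varepsilon)$. The mean of $\nu_ir_i$ is $\bar\nu_AR_A+O(ms)$, and $ms\le C\varepsilon\delta$ by (S2). In particular $\dot\Phi_A=1+O(\delta+J+V)$. Inserting this in Eq.~\eqref{veq} gives $\dot v=-L_Av+O(m+\delta+J+V)$, so $V\le C(\delta+\varepsilon J)$. The averaged equation then becomes
\begin{equation}\label{phase}
\dot\Phi_A=1+\bar\nu_A+\sum_lF_{A,l}+O(\varepsilon\delta+\varepsilon J),\qquad F_{A,l}=a_{A,l}(t)\,w_l\sin(\Phi_{A'}-\Phi_A).
\end{equation}
Here $F_{A,l}=0$ if $e_l$ does not meet $A$. Otherwise $e_l$ has its far end at a node $j\in A'$, and $a_{A,l}=r_j/(|A|R_A)$. The number $|A|a_{A,l}$ eventually lies within a factor $\rho'$ of $1$, where $\rho'\to\rho$ as $\varepsilon\to0$.

The coefficients $a_{A,l}$ fluctuate chaotically and are not reciprocal. Internal forces therefore do not cancel in a plain mean of the phases, and we need a different average.

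\medskip\emph{Step 5: merging the cores.}
We merge cores along $e_1,e_2,\dots$, strongest edge first, as in Ref.~\cite{Kogan}. To make each merger exact we use time-dependent averaging weights, similar to the absolute probability sequences of consensus theory~\cite{Touri}.

We need one scalar fact. Suppose that $\dot\Delta=-a(t)w\sin\Delta+F(t)$ with $a\ge c>0$. Then
\begin{equation}\label{scalar}
\limsup w|\sin\Delta|\le c^{-1}\limsup|F| .
\end{equation}
Indeed, take any level $\lambda<1$ above $\limsup|F|/(cw)$; if there is none, the bound is trivial. At late times, wherever $|\sin\Delta|\ge\lambda$, the variable $\Delta$ moves at a definite speed toward the nearest even multiple of $\pi$. It either stays forever in the set $|\sin\Delta|<\lambda$ near an odd multiple, or is trapped in that set near an even one. Antiphase locking is thus allowed for.

An \emph{$l$-cluster} is a component formed by the cores and the edges $e_1,\dots,e_l$. We show by induction on $l$ that each $l$-cluster $\mathcal C$ has, for large $t$, a phase $\Psi_{\mathcal C}(t)$, continuous weights $p_A(t)\ge c$ with $\sum_{A\subset\mathcal C}p_A=1$, and integers $k_A$, such that
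\begin{align}
\Phi_A&=\Psi_{\mathcal C}+k_A\pi+O(J/w_l),\label{i}\\
\dot\Psi_{\mathcal C}&=1+\sum_{A\subset\mathcal C}p_A\Big(\bar\nu_A+\sum_{l'>l}F_{A,l'}\Big)+O(\varepsilon\delta+\varepsilon J),\label{ii}\\
J_k&\le C\Big(\delta+\varepsilon J+\sum_{l'>k}J_{l'}\Big)\qquad(1\le k\le l).\label{iii}
\end{align}
For $l=0$ take $\Psi=\Phi_A$, so that Eq.~\eqref{i} has no error term. Note that $J_{l'}\le w_{l+1}$ for $l'>l$. Downward induction on $k$ in Eq.~\eqref{iii} therefore gives $J\le C(w_{l+1}+\varepsilon J)$, and hence
\begin{equation}\label{Jbound}
J\le Cw_{l+1}.
\end{equation}

Assume the statement for $l-1$. If both ends of $e_l$ lie in one cluster, Eq.~\eqref{i} gives $J_l\le Cw_lJ/w_{l-1}\le C\varepsilon J$. The forces of $e_l$ then go into the error term of Eq.~\eqref{ii}, and the step is complete.

Otherwise $e_l$ joins $A\subset\mathcal C$ to $A'\subset\mathcal C'\ne\mathcal C$. Put $\Delta=\Psi_{\mathcal C'}-\Psi_{\mathcal C}+(k_{A'}-k_A)\pi$. By Eq.~\eqref{i}, $w_l\sin(\Phi_{A'}-\Phi_A)=w_l\sin\Delta+O(\varepsilon J)$. Thus
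\[
\dot\Psi_{\mathcal C}=\alpha w_l\sin\Delta+G,\qquad\dot\Psi_{\mathcal C'}=-\beta w_l\sin\Delta+G',
\]
where $\alpha=p_Aa_{A,l}$ and $\beta=p_{A'}a_{A',l}$ lie in $[c,C]$. The terms $G$ and $G'$ have the form of the right side of Eq.~\eqref{ii}, with only the edges $l'>l$.

Applying Eq.~\eqref{scalar} to $\Delta$ proves Eq.~\eqref{iii} for $k=l$. So Eq.~\eqref{Jbound} holds, and $\sin\Delta=O(J/w_l)=O(\varepsilon)$. By continuity, $\Delta=k\pi+\Delta'$ for a fixed integer $k$, with $\Delta'=O(J/w_l)$. For large $t$ we may write $w_l\sin\Delta=\chi(t)\Delta'$, where $\chi$ is continuous, has constant sign, and satisfies $|\chi|\ge w_l/2$.

Let $q(t)$ solve
\begin{equation}\label{q}
\dot q=\chi\,[(\alpha+\beta)q-\alpha].
\end{equation}
If $\chi<0$, start at a large time with $q=\alpha/(\alpha+\beta)$. If $\chi>0$, take
\[
q(t)=\int_t^\infty\chi(t')\alpha(t')\exp\Big(-\int_t^{t'}\chi\,(\alpha+\beta)\Big)\,dt' .
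\]
In both cases $q(t)$ is a weighted time average of $\alpha/(\alpha+\beta)$, so $c\le q\le1-c$. Define the phase of the merged cluster by $\Psi=\Psi_{\mathcal C}+q\Delta'$. By Eq.~\eqref{q}, the force of $e_l$ cancels exactly:
\[
\dot\Psi=(1-q)G+qG'+\Delta'\big(\dot q-\chi[(\alpha+\beta)q-\alpha]\big)=(1-q)G+qG' .
\]
Multiply the weights in $\mathcal C$ by $1-q$ and those in $\mathcal C'$ by $q$. This gives Eq.~\eqref{ii}, and the bound on $\Delta'$ gives Eq.~\eqref{i}. The induction is complete.

The $M$-clusters are the domains, so Eq.~\eqref{i} proves PS inside each domain. Moreover $J\le C\delta$, and Eq.~\eqref{ii} becomes
\[
\dot\Psi_D=1+\sum_{A\subset D}p_A\bar\nu_A+O(\varepsilon\delta).
\]
It remains to locate this mean. Suppose that, before a merger, each weight is within a factor $\Gamma'$ of $|A|/|\mathcal C|$, where $|\cdot|$ counts nodes. Then $\alpha$ and $\beta$ are within a factor $\Gamma'\rho'$ of $1/|\mathcal C|$ and $1/|\mathcal C'|$. Hence $1-q$ and $q$ are within a factor $(\Gamma'\rho')^2$ of the fractions of nodes in $\mathcal C$ and $\mathcal C'$. A merger therefore replaces $\Gamma'\rho'$ by at most its cube.

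We start from $\Gamma'=1$ and merge fewer than $N$ times, so $p_A\ge(\rho')^{-3^N}|A|/|D|$. For small $\varepsilon$, it follows that $\dot\Psi_D-1$ eventually stays within $g\delta/4$ of $I_D$. By (S3), different domains drift apart at a rate of at least $g\delta/2$. This proves (a).
\end{proof}

We can now answer the question of Sec.~II. The cycle rule is the only restriction.

\begin{theorem}\label{class}
Label the edges of any graph with the types {\rm NS, PS, GS, LS, CS}, and let $f$ satisfy {\rm(H1)--(H3)}. The following are equivalent.
\begin{itemize}
\item[(i)] Some orbit of some network~\eqref{net} on this graph shows these types at some resolution.
\item[(ii)] The weakest label on each cycle appears at least twice.
\item[(iii)] For some resolution and a nonempty open set of weights and mismatches, the network is consistent and shows these types.
\end{itemize}
\end{theorem}

\begin{proof}
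Clearly (iii) implies (i), and Proposition~\ref{cycle} shows that (i) implies (ii). Assume (ii). For each type $X$, call the components of the graph of edges with label at least $X$ the $X$-classes. By (ii), the ends of an edge lie in one $X$-class if and only if its label is at least $X$.

Give the $M$ edges labelled PS the weights $\varepsilon^2,\varepsilon^4,\dots,\varepsilon^{2M}$, and set $\delta=\varepsilon^{2M+2}$ and $W=1/\delta$. Give the NS edges weight $\varepsilon^2\delta$ and all remaining edges weight $2W$. The cores are then the GS-classes and the domains are the PS-classes.

Number the classes of each type from $1$ upward. Let $n_D$ be the number of the domain $D$, and let $t_i$ and $s_i$ be the numbers of the CS-class and the LS-class of node $i$. With $L_A^0=L_A/(2W)$, set $h_i=0$ and
\[
\nu_i=\frac{n_D\,\delta}{N+1}+\frac{\varepsilon}{2N^2}(L_A^0t)_i,\qquad
\gamma_i=\frac{\varepsilon}{2N^2}(L_A^0s)_i\qquad(i\in A\subset D).
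\]
Then $m<\varepsilon$, and $I_D$ is the point $n_D\delta/(N+1)$. The network is $\varepsilon$-separated with $g=1/(2N)$. Moreover,
\[
\tau_{ij}=\frac{\varepsilon(t_j-t_i)}{4N^2W},\qquad\sigma_{ij}=\frac{\varepsilon(s_j-s_i)}{4N^2W},\qquad\kappa\le\frac{3\varepsilon^2}{W}.
\]
Take $\theta=\varepsilon^{3/2}/W$ with $\varepsilon$ small. Then $\kappa\ll\theta$, and each $|\tau_{ij}|$ or $|\sigma_{ij}|$ is either zero or much larger than $\theta$. Theorem~\ref{main} gives consistency with the required types. All its conditions hold with strict inequalities, so they persist under small changes of the weights, of $\nu$ and $\gamma$, and of $h$ in the $C^1$ norm.
\end{proof}

It follows that, for $k\le5$, the edges of a connected graph can carry $k$ different types if and only if $N\ge k+1$. The condition is necessary because $k$ edges with distinct types contain no cycle. It is sufficient because we may label a spanning tree freely, and give each other edge the weakest label on its tree path. In particular, \emph{every connected graph with at least six nodes can display all five types consistently}. This includes complete graphs, so neither regularity nor high clustering is by itself an obstacle. Cycles do limit the freedom of the labels: a tree admits every labelling, while a triangle admits $35$ out of $125$.

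Consistency itself needs no tuning. For a connected graph, define the \emph{bottleneck weight} $\hat w_{ij}$ as the maximum, over paths from $i$ to $j$, of the smallest weight on the path. Take $\gamma=h=0$ and $\nu_i=\delta\Omega_i$ with $|\Omega_i|\le1$. Assume that $\Omega$ satisfies (S3), with some $g>0$, for every partition into domains and cores.

For $\rho=1$, this assumption only says that disjoint sets of nodes have different mean frequencies, which is true for almost every $\Omega$. For general $\rho$ it holds, for example, near $\Omega_i=(2\Gamma N)^{-i}$. Indeed, if $i$ is the smallest index in $D$, then $I_D\subset\delta[2\Omega_{i+1},\Omega_i]$.

\begin{corollary}\label{random}
Fix such an $\Omega$ and a resolution $\theta\le d$. There is $\varepsilon>0$ with the following property for all $\delta\le\varepsilon$ and $\zeta>0$. Let the weights be $w_e=\exp(\zeta X_e)$, where the $X_e$ are independent with densities bounded by $1$. Then, with probability at least
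\[
1-\frac{|E|(|E|+3)\ln(1/\varepsilon)}{\zeta},
\]
the network is consistent, and the pair $i,j$ has type
\begin{equation}\label{rule}
{\rm NS}\ \text{ if }\hat w_{ij}<\delta,\qquad {\rm PS}\ \text{ if }\delta<\hat w_{ij}<1,\qquad {\rm CS}\ \text{ if }\hat w_{ij}>1 .
\end{equation}
\end{corollary}

\begin{proof}
Take $W=1/\varepsilon$, so that (S2) and (S3) hold. Condition (S1) can fail only if some $\ln w_e$ is within $\ln(1/\varepsilon)$ of $\ln\delta$, of $0$, or of another $\ln w_{e'}$. There are $2|E|+\binom{|E|}{2}$ such events, each of probability at most $2\ln(1/\varepsilon)/\zeta$. If none occurs, Theorem~\ref{main} applies. The errors inside the cores are at most $C\varepsilon^2$, which is below $\theta/B$ for small $\varepsilon$. Two nodes share a core exactly when $\hat w_{ij}>1$, and a domain exactly when $\hat w_{ij}>\delta$.
\end{proof}

The bound is uniform in $\delta$, so consistency is not gained at the expense of diversity. Take $\delta=e^{-\zeta}$ and $X_e$ uniform on $[-2,1]$. On any connected graph with $N\ge4$, the three types in Eq.~\eqref{rule} then coexist with probability bounded away from zero as $\zeta\to\infty$, while the probability of consistency tends to one. Since the graph is arbitrary, this also applies to the inconsistent motif of Proposition~\ref{motif} once its weights are spread.

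\section{Reconstruction from consistent patterns}

In Ref.~\cite{MVGP}, a functional network is built by linking two nodes when they show the same kind of synchronization for a given fraction of initial conditions. It is scored by the fraction $n_{\rm true}$ of edges recovered and the fraction $n_{\rm false}$ of non-edges wrongly included.

For a consistent separated network the threshold plays no role. By Theorem~\ref{main}(a), the functional network is the union of the complete graphs on the domains. If $e_{\rm in}$ is the number of edges inside domains, then
\begin{equation}
n_{\rm true}=\frac{e_{\rm in}}{|E|},\qquad n_{\rm false}=\frac{\sum_D\binom{|D|}{2}-e_{\rm in}}{\binom N2-|E|}.
\end{equation}
For a connected graph that is not complete, $n_{\rm true}=1$ forces $n_{\rm false}=1$. Perfect consistency therefore does not guarantee a faithful reconstruction.

The patterns do determine a definite part of the structure. Take the oscillators of Corollary~\ref{random}, with weights that differ pairwise by factors of at least $1/\varepsilon$, and multiply all weights by a global coupling $K$. Condition (S1) can fail only when some $\ln(Kw_e)$ is within $\ln(1/\varepsilon)$ of $\ln\delta$ or of $0$. So, outside a set of values of $\ln K$ of total length at most $4|E|\ln(1/\varepsilon)$, the pattern is given by Eq.~\eqref{rule} with $K\hat w_{ij}$ in place of $\hat w_{ij}$.

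A sweep in $K$ thus gives every $\ln\hat w_{ij}$ up to an additive error that does not grow with the spread of the weights. The numbers $\hat w_{ij}$ encode the single-linkage dendrogram of the network, and they are the same for the graph and for its maximum spanning tree~\cite{Hu,Gower}. Outside the excluded values of $K$, these two networks have identical patterns. There the pattern gives the dendrogram and nothing more.

\section{Conclusions}

For phase-coherent hyperbolic oscillators, consistent coexistence of synchronization types holds on arbitrary graphs. The possible patterns are exactly those that obey the cycle rule, and each can be obtained from almost every initial condition on an open set of parameters. Widely spread weights give consistency with probability close to one, while equal weights can destroy it. This proves, in the present setting, the link between heterogeneity and consistency that Ref.~\cite{MVGP} found numerically. It also shows that a spread of the weights suffices, whatever the degrees or the clustering.

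The results have limits. They assume uniform hyperbolicity and coupling through all variables, and neither holds for the R\"ossler networks of Ref.~\cite{MVGP}. Hyperbolicity is used only to bring typical orbits near $\Lambda$ and to exclude relations between amplitudes. The phase analysis and the upper bounds apply to every orbit that stays near a set satisfying (H3). The required separation depends on $N$ and has not been optimized, and we say nothing about weights in the transition windows. Finally, PS is separated from GS by an error of order one, but GS, LS and CS are distinguished from each other only at a resolution that shrinks with $\varepsilon$. Extending the classification to nonhyperbolic attractors remains open.

\end{document}
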